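\documentclass[reqno,oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\atl}{\mathsf{aTL}_N}
\newcommand{\W}[1]{\mathsf W_{N;#1}}
\newcommand{\X}[1]{\mathsf X_{N;#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ol}{\mathcal O}
\newcommand{\Bax}{\mathscr D}
\newcommand{\bb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Jordan cells of arbitrary size in periodic loop models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transfer matrix and the Hamiltonian of the dense loop model on a cylinder act on the cellular modules of the affine Temperley-Lieb algebra $\atl(-q-q^{-1})$. When $q$ is a root of unity they are known to have Jordan cells, and cells of arbitrary rank have been predicted in the continuum limit of percolation. We prove that the size of the lattice cells is unbounded at every root of unity $q\neq\pm1$, and we compute it exactly for large families of eigenvalues. If $q^2$ has order $\ell$, then for generic anisotropy the leading eigenvalue of the sector with $d+2k\ell$ legs reappears, up to a sign, in the sector with $d$ legs, where its largest cell has size $k+1$. For large even $N\equiv d \bmod 2\ell$, the largest cell of the Hamiltonian has size $1+(N-d)/2\ell$. The proof uses the divided powers with which Pinet and Saint-Aubin intertwine XXZ chains of different twists. Their failure to intertwine at nearby twists locates the loop module inside the spin chain.
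\end{abstract}

\maketitle
\tableofcontents

\begin{center}{\scshape List of common symbols}\end{center}
\begin{center}
\begin{tabular}{rl}
$p,\ \ell$ & $p=q^2$ and its order (section \ref{sec:main})\\
$f^\pm$ & the function $u\mapsto f(p^{\pm1}u)$\\
$\W{d,z},\ \X{d,z}$ & cellular module and spin chain sector (subsection \ref{sub:modules})\\
$T(u),\ H$ & transfer matrix and Hamiltonian (section \ref{sec:main})\\
$\zeta,\ a,\ b$ & $\zeta=z^2q^{-d}$; at a resonance $\zeta=p^a=p^{-b}$ with $a+b=\ell$ (section \ref{sec:main})\\
$E^{(n)},\ \pi_n$ & divided powers and the products $\prod_{j=1}^n(\zeta-p^j)$ (subsection \ref{sub:divided})\\
$\mathcal W,\ \mathsf F_j$ & deformed cellular module and filtration of the chain (subsection \ref{sub:lattice})\\
$\phi,\ Q,\ \psi(Q)$ & vacuum polynomial, Baxter polynomial, Bethe vector (subsection \ref{sub:vectors})\\
$\Bax$ & Baxter operator of a regular solution (subsection \ref{sub:regular})\\
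$Y,\ r$ & Fabricius-McCoy polynomial and its degree (section \ref{sec:main})\\
$v_I,\ c_i$ & eigenvectors with strings and their slopes (subsections \ref{sub:strings} and \ref{sub:action})
\end{tabular}
\end{center}

\section{Introduction}

The transfer matrix of a lattice model with positive local interactions can often be made symmetric, and its correlation functions on a cylinder are then sums of exponentials. Geometric models such as percolation escape this rule. Their transfer matrices keep track of connections between distant points and need not be diagonalizable. A Jordan cell of size $k+1$ multiplies an exponential by a polynomial of degree $k$ in the length of the cylinder, and it is the lattice counterpart of a $k$-th power of a logarithm in conformal field theory \cite{Gur}.

The standard examples are the dense loop models. On a strip, cells of size two occur at roots of unity \cite{PS,PRZ,RS}. On a cylinder the transfer matrix belongs to the affine Temperley-Lieb algebra and acts on the cellular modules of Graham and Lehrer \cite{GL}, whose Loewy length grows with the number $N$ of sites. Morin-Duchesne and Saint-Aubin \cite{MSjordan} gave criteria for the presence of non-trivial cells in this setting, both between sectors and within one sector. Gainutdinov, Read, Saleur and Vasseur \cite{GRSV} then argued from the structure of these modules that the Hamiltonian of the bulk theory describing percolation hulls has cells of arbitrary rank.

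A long Loewy series does not force a given element of the algebra to have a long Jordan chain. The sectors of the periodic XXZ chain have the same composition factors as the cellular modules and are typically indecomposable, yet the Hamiltonian is Hermitian on them. One must therefore ask whether the lattice transfer matrix and Hamiltonian have cells of unbounded size, and at which eigenvalues. To our knowledge this has remained open, in particular for percolation. The goal of this article is to prove that they do, at every root of unity, with matching upper and lower bounds on the size.

Our main tool comes from the work of Pinet and Saint-Aubin \cite{PSA} on the structure of the XXZ sectors. Extending maps of \cite{PS,DFM,MSjordan}, they showed that the divided powers of Lusztig's quantum group intertwine sectors with different twists when a resonance condition holds, and that these maps form exact sequences. We repeat their computation at an arbitrary twist and keep the term that obstructs the intertwining. This term characterizes the image of the cellular module in the chain, under the map of \cite{MSmap}, by divisibility conditions. It also converts the first-order splitting of degenerate levels of the chain into a nilpotent operator on the cellular module. One of the exact sequences ensures that there are enough such levels.

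The levels themselves are built with the Bethe ansatz. The polynomial $Y$ that governs them is due to Fabricius and McCoy \cite{FM}; see also \cite{Deg}. The observation that a change of twist selects strings located at the zeros of $Y$ is found in \cite{MLP,HJM}. The use of self-adjointness to rule out degenerate solutions follows Mukhin, Tarasov and Varchenko \cite{MTV}. The maps of \cite{PSA} were recently applied in \cite{HGP} to bound from below the degeneracy, in the spin chain, of the level that appears in theorem \ref{thm:H}. We assume no completeness statement and prove the facts about $Y$ that we need.

Section \ref{sec:main} states the results. Section \ref{sec:modules} places the cellular module inside the chain and proves the upper bound. Section \ref{sec:bethe} constructs the degenerate levels and computes the action of the divided powers on them. Section \ref{sec:jordan} builds the Jordan chains. Concluding remarks follow, and an appendix proves four lemmas on Bethe vectors.

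\section{The main results}\label{sec:main}

Throughout, $N\geq2$, the number $q\neq\pm1$ is a root of unity, $p=q^2$ has order $\ell\geq2$, and $\beta=-q-q^{-1}$. We write $f^\pm(u)=f(p^{\pm1}u)$ and call $f$ \emph{invariant} if $f^+=f$. A \emph{string} is a set $\{w,pw,\dots,p^{\ell-1}w\}$ with $w\neq0$.

The algebra $\atl=\atl(\beta)$ is generated by $e_1,\dots,e_N$ and the rotation $\Omega^{\pm1}$. The transfer matrix $T(u)\in\atl$ is the sum of the $2^N$ diagrams obtained by filling a periodic row with the two tiles of the dense loop model. These tiles have weights $q-u/q$ and $1-u$. A row of tiles of the first kind is $\Omega$, and changing its $j$-th tile gives $\Omega e_j$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{j=1}^Ne_j=-(q-q^{-1})\,T(1)^{-1}T'(1)-Nq^{-1}.
\end{equation}
If $q=-e^{i\gamma}$ and $u=e^{2i\vartheta}$, the weights are proportional to $\sin(\gamma-\vartheta)$ and $\sin\vartheta$, and $\beta=2\cos\gamma$.

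The cellular module $\W{d,z}$ has $d$ legs (or defects) and twist $z\in\C^\times$, where $0\leq d\leq N$ and $d\equiv N\bmod 2$. To the \emph{sector} $(d,z)$ we attach
$$m=\tfrac12(N-d)\qquad\text{and}\qquad \zeta=z^2q^{-d}.$$
The sector is \emph{resonant} if $\zeta$ is a power of $p$. We then write $\zeta=p^a=p^{-b}$ with $1\leq a\leq\ell$ and $b=\ell-a$, and set
$$\nu(n)=\#\{j\geq0\mid a+j\ell\leq n\},\qquad\text{so that}\qquad \nu(k\ell)=k.$$

\begin{theorem}\label{thm:upper}
Let $|z|=1$. If $(d,z)$ is not resonant, then $T(u)$ and $H$ are diagonalizable on $\W{d,z}$. If it is resonant, their Jordan cells on $\W{d,z}$ have size at most $1+\nu(m)$.
\end{theorem}

Eigenvalues are labeled by solutions of Baxter's equation. With $\phi(u)=(1-u)^N$, it reads in the sector $(d,z)$
\begin{equation}\label{eq:TQ}
t\,Q=z^{-1}q^{N-m}\big(\phi^-Q^++\zeta\,\phi\,Q^-\big).
\end{equation}

\begin{definition}
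A \emph{regular solution} in a sector $(D,x)$, with $0\leq D\leq N$, is a monic polynomial $Q$ of degree $M=\frac12(N-D)$ that solves \eqref{eq:TQ} for some polynomial $t$ and whose roots are simple, different from $0$, $1$ and $p$, and never in the ratio $p$. If the sector is resonant, put $r=\lfloor (D-b)/\ell\rfloor$ and
\begin{equation}\label{eq:Y}
\varrho(u)=\frac{u^{-b}\phi(u)}{Q(u)Q(pu)},\qquad Y(u^\ell)=\frac1\ell\sum_{j=0}^{\ell-1}\varrho(p^ju).
\end{equation}
\end{definition}

We shall see that, when $r\geq2$, the function $Y$ is a polynomial of degree $r$ with simple non-zero roots.

\begin{theorem}\label{thm:main}
Let $Q$ be a regular solution with eigenvalue $t$ in a resonant sector $(D,x)$, and let $1\leq k\leq r/2$. If $2k=r$, assume that $Y(1)\neq0$. Then, for all but finitely many $u$, the number $t(u)$ is an eigenvalue of $T(u)$ on $\W{D-2k\ell,\,xq^{k\ell}}$, and the largest Jordan cell for this eigenvalue has size exactly $k+1$. The exceptional values of $u$ are algebraic.
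\end{theorem}

The hypotheses hold for the leading state of every untwisted sector. For $N$ and $D$ even, the largest eigenvalue of $H$ on the spin chain sector $\X{D,1}$ is simple. Let $t_D(u)$ be the eigenvalue of $T(u)$ on its eigenvector. When the weights $\sin(\gamma-\vartheta)$ and $\sin\vartheta$ are positive, $t_D(u)$ is the Perron-Frobenius eigenvalue of the $D$-leg sector, up to the common factor of the weights.

\begin{theorem}\label{thm:leading}
Let $N$ and $d\geq0$ be even, let $k\geq1$ and suppose that $D=d+2k\ell\leq N$. For every transcendental $u$, and in fact for all but finitely many $u$, the number $q^{k\ell}t_D(u)$ is an eigenvalue of $T(u)$ on $\W{d,1}$ whose largest Jordan cell has size exactly $k+1$.
\end{theorem}

Note that $q^{k\ell}=\pm1$. The next result involves no generic parameter.

\begin{theorem}\label{thm:H}
There is an integer $N_0(\ell)$ with the following property. If $N\geq N_0(\ell)$ is even, $0\leq d\leq N$ and $d\equiv N\bmod 2\ell$, then the largest Jordan cell of $H$ on $\W{d,1}$ has size exactly $1+(N-d)/2\ell$. A cell of this size occurs at the eigenvalue $0$.
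\end{theorem}

Percolation corresponds to $q=e^{-2\pi i/3}$, so that $\beta=1$, $\ell=3$ and $q^\ell=1$. After normalization the two tiles have probabilities $\mathsf p$ and $1-\mathsf p$, and $T(u)$ becomes the transfer matrix of critical anisotropic bond percolation on the square lattice. Since $\mathsf p$ is a M\"obius function of $u$ with algebraic coefficients, theorem \ref{thm:leading} gives the following.

\begin{corollary}
Let $N$ be even and let $\mathsf p\in(0,1)$ be transcendental. For every $k\geq1$ with $6k+2\leq N$, the decay rate of the sector with $6k+2$ legs is an eigenvalue of the percolation transfer matrix on $\W{2,1}$, with largest Jordan cell of size $k+1$.
\end{corollary}

Both bounds rest on one description of the cellular module. Let $\Ol$ be the ring of germs of holomorphic functions of $\eps$ at $0$. Replace $z$ by $z(1+\eps)^{1/2}$, hence $\zeta$ by $\zeta(1+\eps)$, and write $\mathsf W_\Ol$ and $\mathsf X_\Ol$ for the resulting free $\Ol$-modules. Let $E^{(n)}$ be the divided powers acting on the chain, and let $\pi_n=\prod_{j=1}^n(\zeta(1+\eps)-p^j)$.

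\begin{theorem}\label{thm:lattice}
The morphism $i:\mathsf W_\Ol\to\mathsf X_\Ol$ of \cite{MSmap} is injective, and its image is
$$\mathcal W=\{v\in\mathsf X_\Ol\mid E^{(n)}v\text{ is divisible by }\pi_n\text{ for all }n\geq1\}.$$
In particular $\W{d,z}\simeq\mathcal W/\eps\mathcal W$.
\end{theorem}

\section{The loop model as a module over $\atl$}\label{sec:modules}

\subsection{Cellular modules and spin chains}\label{sub:modules}

A basis of $\W{d,z}$ is given by the link states on an annulus. Of the $N$ outer points, $d$ are joined to the inner boundary by legs and the others are paired by $m$ arcs. Draw a seam between the sites $N$ and $1$, with no leg crossing it. The \emph{rank} of a link state is the number of arcs that cross the seam. The algebra acts by concatenation. Contractible loops have weight $\beta$, non-contractible ones have weight $z+z^{-1}$, and joining two legs gives zero. A leg acquires a factor $z^{-1}$ when it is moved across the seam from site $1$ to site $N$, and a factor $z$ in the other direction.

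The sector $\X{d,z}$ is the subspace of $(\C^2)^{\otimes N}$ spanned by the $\ket{x_1\dots x_N}$ with $x_j=\pm1$ and $\sum x_j=d$; here $d$ may be negative. For $j<N$ the generator $e_j$ acts on the sites $j,j+1$ by
$$e\ket{x_1x_2}=\delta_{x_1+x_2,0}\big(\ket{x_2x_1}-q^{x_1}\ket{x_1x_2}\big).$$
The rotation acts as $\Omega_z=\tau z^{-\sigma_1^z}$, where $\tau\ket{x_1\dots x_N}=\ket{x_2\dots x_Nx_1}$. Since $\Omega_z^N=z^{-d}$, the operators $e_1,\dots,e_{N-1},\Omega_z$ generate the action. Let $\ket0=\ket{+\dots+}$. By \cite{MSmap}, in the basis used in \cite{PSA}, a morphism $i:\W{d,z}\to\X{d,z}$ is defined by
\begin{equation}\label{eq:i}
i(w)=\prod_{\text{other arcs }(j,l)}(\sigma_j^--q\sigma_l^-)\prod_{\text{arcs }(j,l)\text{ across the seam}}(z\sigma_j^--qz^{-1}\sigma_l^-)\,\ket0 .
\end{equation}
Each arc runs from $j$ to $l$ in the direction of increasing indices modulo $N$. Multiplying each link state by $(-1)^{\mathrm{rank}}$ shows that the change $z\mapsto-z$ turns $T(u)$ into $-T(u)$ and preserves $H$.

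On the chain, $T(u)$ is the six-vertex transfer matrix. We shall need it with inhomogeneities $\xi=(\xi_1,\dots,\xi_N)$. With $u_j=u/\xi_j$ and $\mathsf P^\pm=\frac12(1\pm\sigma^z)$, put
$$L_j(u)=\begin{pmatrix}(q-u_j/q)\mathsf P^+_j+(1-u_j)\mathsf P^-_j&(q-q^{-1})u_j\sigma_j^-\\ (q-q^{-1})\sigma_j^+&(1-u_j)\mathsf P^+_j+(q-u_j/q)\mathsf P^-_j\end{pmatrix},\qquad
L_1\cdots L_N=\begin{pmatrix}\mathsf A&u\,\bb\\ \mathsf C&\mathsf D\end{pmatrix}.$$
Then $T(u)=z^{-1}\mathsf A(u)+z\mathsf D(u)$, and $\phi$ is replaced by $\prod_j(1-u/\xi_j)$. The chain is homogeneous, that is all $\xi_j=1$, unless $\xi$ is mentioned. The $T(u)$ commute with one another, and so do the $\bb(u)$. We call $t(u)$ a \emph{joint eigenvalue} if it is the eigenvalue of $T(u)$ on a vector that does not depend on $u$.

\begin{lemma}\label{lem:normal}
If $|z|=1$ and all $\xi_j>0$, then conjugation by $\prod_j\xi_j^{\sigma^z_j/4}$, or by its inverse, makes all the $T(u)$ normal. In particular $T(u)$ and $H$ are diagonalizable on $\X{d,z}$.
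\end{lemma}

The proof is in the appendix.

\subsection{Divided powers at an arbitrary twist}\label{sub:divided}

The operator $E^{(n)}$ maps $\X{d}$ to $\X{d+2n}$ and does not depend on the twist. It is the sum over all ways of raising $n$ down spins, where each spin $x_j$ that is not raised contributes $q^{-x_j}$ once for every raised spin on its right. We write $E=E^{(1)}$ and recall three standard facts \cite[section 4]{PSA}.
\begin{itemize}
\item $E^n=[n]_q!\,E^{(n)}$. If $n=n_1\ell+n_2$ with $0\leq n_2<\ell$, then $E^{(n)}$ is a non-zero multiple of $E^{(n_2)}(E^{(\ell)})^{n_1}$.
\item $E^{(n)}$ commutes with $e_1,\dots,e_{N-1}$.
\item $E^{(n)}$ commutes with the insertion of the singlet $\ket{-+}-q\ket{+-}$ at two adjacent sites.
\end{itemize}

\begin{proposition}\label{prop:key}
On $\X{d,z}$, for every $z$ and every $n\geq1$,
\begin{equation}\label{eq:key}
E^{(n)}\Omega_z=\Omega_{zq^{-n}}E^{(n)}+z^{-1}q^{1-2n}(\zeta-p^n)\,\tau\sigma_1^+E^{(n-1)}.
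\end{equation}
\end{proposition}

For $\zeta=p^n$ this says that $E^{(n)}:\X{d,z}\to\X{d+2n,zq^{-n}}$ is a morphism, which is the result of \cite{PSA}.

\begin{proof}
Let $\ket{x_1}\otimes y$ be a basis vector of weight $d$, and let $\delta=\delta_{x_1,-}$. The definition gives
\begin{align*}
E^{(n)}(\ket{x_1}\otimes y)&=q^{-nx_1}\ket{x_1}\otimes E^{(n)}y+\delta\,\ket+\otimes E^{(n-1)}y,\\
E^{(n)}(y\otimes\ket{x_1})&=E^{(n)}y\otimes\ket{x_1}+\delta\,q^{-d-n}E^{(n-1)}y\otimes\ket+ .
\end{align*}
In $E^{(n)}\Omega_z-\Omega_{zq^{-n}}E^{(n)}$ the terms containing $E^{(n)}y$ cancel. What remains is
$$\delta\,(zq^{-d-n}-z^{-1}q^n)\,E^{(n-1)}y\otimes\ket+ .$$
The first formula, with $n-1$ in place of $n$, shows that $\delta\,E^{(n-1)}y\otimes\ket+=q^{1-n}\tau\sigma_1^+E^{(n-1)}(\ket{x_1}\otimes y)$.
\end{proof}

The operator $\mathsf C(0)$ is a non-zero multiple of $E$ on each sector, and $\bb(0)$ is a non-zero multiple of the adjoint $E^\dagger$. The latter is also proportional to the operator $F_-$ of \cite{PSA}. We shall use one of the exact sequences proved there \cite[section 4.2]{PSA}: if $1\leq b<\ell$ and $D\geq b$, then
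\begin{equation}\label{eq:exact}
\X{D+2(\ell-b)}\xrightarrow{\ (E^\dagger)^{\ell-b}\ }\X{D}\xrightarrow{\ (E^\dagger)^{b}\ }\X{D-2b}\qquad\text{is exact.}
\end{equation}

\subsection{The cellular module inside the chain}\label{sub:lattice}

\begin{proof}[Proof of theorem \ref{thm:lattice}]
By \eqref{eq:key}, the module $\mathcal W$ is stable under $\Omega$, hence under $\atl$. If $w$ has rank $0$, then $E^{(n)}i(w)=0$ for all $n\geq1$. Every link state is a rotation of one of rank $0$, up to a unit. Thus $i(\mathsf W_\Ol)\subseteq\mathcal W$.

Let $w$ have rank $n$. Cutting its arcs along the seam gives a link state $\bar w$ of rank $0$ with $d+2n$ legs, and $\bar w$ determines $w$. We claim that
\begin{equation}\label{eq:triangular}
E^{(n')}i(w)=0\quad\text{for }n'>n,\qquad E^{(n)}i(w)=(\text{unit})\cdot\pi_n\,i(\bar w).
\end{equation}
The arcs that avoid the seam are inserted singlets, so we may assume that there are none. The first statement then holds because $i(w)$ has only $n$ down spins. Moreover $w=\Omega^nw_0$, where $w_0$ has $n$ nested arcs on the sites $1,\dots,2n$. Apply \eqref{eq:key} $n$ times. As $i(w_0)$ is killed by all $E^{(j)}$ with $j\geq1$, the only surviving term is a unit times $\pi_n(\tau\sigma_1^+)^ni(w_0)=\pi_n\ket0$. This proves \eqref{eq:triangular}.

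The vectors $i(\bar w)$ do not depend on $\eps$. They are linearly independent, because the configuration with down spins at the left ends of the arcs is the lexicographically first term of $i(\bar w)$ and determines $\bar w$. By \eqref{eq:triangular} the map $i$ is injective, and by dimension it is bijective over the fraction field of $\Ol$.

Finally write $v\in\mathcal W$ as $\sum c_wi(w)$ with coefficients in that field. Suppose that $c_w\in\Ol$ whenever $w$ has rank larger than $n$, and subtract these terms. By \eqref{eq:triangular}, the divisibility of $E^{(n)}v$ by $\pi_n$ gives $c_w\in\Ol$ for all $w$ of rank $n$. Descending induction on $n$ shows that $v\in i(\mathsf W_\Ol)$.
\end{proof}

In particular $T(u)$ has the same characteristic polynomial on $\W{d,z}$ and on $\X{d,z}$. In a resonant sector $\pi_n$ vanishes to order $\nu(n)$ at $\eps=0$. Put $\mathsf F_{-1}=0$ and
$$\mathsf F_j=\{v\in\X{d,z}\mid E^{(n)}v=0\text{ for all }n\geq a+j\ell\}\qquad(j\geq0).$$
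Then $\mathsf F_j=\X{d,z}$ for $j\geq\nu(m)$, and theorem \ref{thm:lattice} reads
\begin{equation}\label{eq:rees}
\mathcal W=\sum_{j\geq0}\eps^j\,\Ol\cdot\mathsf F_j .
\end{equation}

\begin{corollary}\label{cor:layers}
Let $(d,z)$ be resonant.

\noindent(a) The $\mathsf F_j$ are submodules of $\X{d,z}$. The module $\W{d,z}$ has a descending chain of submodules whose successive quotients are the $\mathsf F_j/\mathsf F_{j-1}$ for $0\leq j\leq\nu(m)$.

\noindent(b) If $j\geq1$, every joint eigenvalue on $\mathsf F_j/\mathsf F_{j-1}$ is a joint eigenvalue on $\X{d+2n,zq^{-n}}$ for some $n\geq a+(j-1)\ell$.
\end{corollary}

\begin{proof}
(a) The $\mathcal W_j=\mathcal W\cap\eps^j\mathsf X_\Ol$ are submodules. By \eqref{eq:rees}, the coefficient of $\eps^j$ maps $\mathcal W_j$ onto $\mathsf F_j$ and is compatible with the actions. It induces an isomorphism $\mathcal W_j/(\mathcal W_{j+1}+\eps\mathcal W\cap\mathcal W_j)\simeq\mathsf F_j/\mathsf F_{j-1}$. The images of the $\mathcal W_j$ in $\mathcal W/\eps\mathcal W$ form the required chain.

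(b) A resonant twist has modulus one. By lemma \ref{lem:normal} there is thus a joint eigenvector $v\in\mathsf F_j\setminus\mathsf F_{j-1}$ with the given eigenvalue. Let $n_0=a+(j-1)\ell$, and let $n\geq n_0$ be minimal with $E^{(n)}v\neq0$. The last term of \eqref{eq:key} vanishes for $n_0$, and for larger indices it vanishes on the kernel of the preceding divided power. By induction, $\bigcap_{n_0\leq n'<n}\ker E^{(n')}$ is a submodule on which $E^{(n)}$ is a morphism to $\X{d+2n,zq^{-n}}$. It contains $v$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:upper}]
In a non-resonant sector all $\pi_n$ are units, so $\W{d,z}\simeq\X{d,z}$. In a resonant one, $T(u)$ and $H$ are diagonalizable on each of the $1+\nu(m)$ quotients of corollary \ref{cor:layers}, since these are subquotients of $\X{d,z}$.
\end{proof}

\section{The Bethe ansatz at a resonant twist}\label{sec:bethe}

\subsection{Bethe vectors}\label{sub:vectors}

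For $Q=\prod_{j=1}^m(u-u_j)$ let $\psi(Q)=\bb(u_1)\cdots\bb(u_m)\ket0$. This vector is a polynomial function of the coefficients of $Q$. The next three lemmas allow inhomogeneities and are proved in the appendix.

\begin{lemma}\label{lem:eigen}
Let $Q$ be monic of degree $m$, with coefficients in a commutative $\C$-algebra. Suppose that $Q$ solves \eqref{eq:TQ} with a polynomial $t$ such that $t(0)=z^{-1}q^{N-m}(1+\zeta)$. Then $T(u)\psi(Q)=t(u)\psi(Q)$. The condition on $t(0)$ is automatic when $Q(0)$ is invertible.
\end{lemma}

\begin{lemma}\label{lem:onshell}
Let $2m\leq N$, and let $Q$ solve \eqref{eq:TQ} with distinct non-zero roots $u_1,\dots,u_m$, no two of which are in the ratio $p$. For $S\subseteq\{1,\dots,m\}$ put $Q_S=\prod_{s\in S}(u-u_s)$. Then
\begin{equation}\label{eq:onshell}
E^{(n)}\psi(Q)=\kappa\prod_{j=1}^n(\zeta-p^j)\sum_{|S|=n}\omega_S\,\psi(Q/Q_S),\qquad
\omega_S=\prod_{s\in S}\Big(\frac{\phi(u_s)}{u_s}\prod_{l\notin S}\frac{u_s/p-u_l}{u_s-u_l}\Big),
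\end{equation}
where $\kappa\neq0$ depends only on $q$, $N$, $m$ and $n$.
\end{lemma}

\begin{lemma}\label{lem:exists}
Let $2m\leq N$. For every joint eigenvalue $t$ on $\X{d,z}$, equation \eqref{eq:TQ} has a non-zero polynomial solution of degree at most $m$.
\end{lemma}

We also use two published results. The first is that $\bb$ vanishes along every string \cite{FM,Tar}:
\begin{equation}\label{eq:vanish}
\bb(w)\bb(pw)\cdots\bb(p^{\ell-1}w)=0 .
\end{equation}
The second is Slavnov's formula \cite{Sla}. Let $Q$ be a regular solution, and view $\Lambda=(\phi^-Q^++\zeta\phi Q^-)/Q$ as a function of $u$ and of the roots $u_j$. Then $\langle0|\mathsf C(y_1)\cdots\mathsf C(y_M)\psi(Q)$ is the product of $\det\big(\partial\Lambda(y_l)/\partial u_j\big)$ and a non-zero rational function of $y_1,\dots,y_M$.

\subsection{Regular solutions}\label{sub:regular}

For the rest of this section, $Q$ is a regular solution of degree $M$ in a resonant sector $(D,x)$ with $r\geq2$. In particular $D\geq b+2\ell$. Put $\theta=xq^{M-N}t$ and
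$$\Bax F=\phi^-F^++\zeta\phi F^--\theta F .$$
Then $\Bax Q=0$, and $\Bax$ commutes with multiplication by invariant functions. Since $\theta(0)=1+\zeta$, the operator $\Bax$ maps polynomials to polynomials that vanish at $0$.

\begin{lemma}\label{lem:degree}
Let $F=u^nF_1$, where $n\in\Z$ and $F_1$ is a polynomial of degree less than $N-M$. If $\Bax F=0$, then $F\in Q\cdot\C[u^\ell,u^{-\ell}]$.
\end{lemma}

\begin{proof}
The Casoratian $K=QF^+-Q^+F$ satisfies $\phi^-K=\zeta\phi K^-$, so $u^bK/\phi$ is invariant. The non-zero poles of an invariant function form a union of strings, and $\phi$ vanishes only at $1$. Thus $\phi$ divides $K$. But $u^{-n}K$ is a polynomial of degree less than $N$, so $K=0$. Hence $F/Q$ is invariant. It has no non-zero pole, because the roots of $Q$ contain no string.
\end{proof}

\begin{lemma}\label{lem:gaudin}
The vector $\psi(Q)$ is non-zero, and $F\mapsto\Bax F\bmod Q$ is a bijection of the space of polynomials of degree less than $M$.
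\end{lemma}

\begin{proof}
By lemma \ref{lem:degree}, $\Bax$ is injective on this space. The functions $\partial\Lambda/\partial u_j=\Bax(\partial Q/\partial u_j)/Q$ are therefore linearly independent, and $\psi(Q)\neq0$ by Slavnov's formula.

Suppose that $\Bax F=\theta_1Q$ for a polynomial $\theta_1$. Then $Q+\eta F$ solves Baxter's equation over $\C[\eta]/(\eta^2)$, with $\theta+\eta\theta_1$ in place of $\theta$. Write $\psi(Q+\eta F)=\psi(Q)+\eta\psi_1$. Lemma \ref{lem:eigen} gives $(T(u)-t(u))\psi_1=x^{-1}q^{N-M}\theta_1(u)\psi(Q)$. As $T(u)$ is diagonalizable on the chain, $\theta_1=0$. Hence $F=0$.
\end{proof}

Let $Q_1$ be monic of degree $M$, and let $Y_1$ and $P$ be polynomials of degrees at most $r$ and $N-M$. Define
$$\Psi(Q_1,Y_1,P)=u^bQ_1Q_1^+\,Y_1(u^\ell)+\zeta Q_1P^+-Q_1^+P ,$$
a polynomial of degree at most $N$. With $G=u^{-b}P/Q_1$ this reads
\begin{equation}\label{eq:G}
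\frac{u^{-b}\Psi}{Q_1Q_1^+}=Y_1(u^\ell)+G^+-G ,
\end{equation}
and direct expansion gives
\begin{equation}\label{eq:PsiTQ}
\Psi^-Q_1^++\zeta\Psi Q_1^-=Q_1\big(2\zeta u^bQ_1^-Q_1^+Y_1(u^\ell)+\zeta^2P^+Q_1^--P^-Q_1^+\big).
\end{equation}
Fix a complement $\mathcal P$ of the span of the $u^{b+j\ell}Q$, $0\leq j\leq r$, in the polynomials of degree at most $N-M$.

\begin{lemma}\label{lem:coordinates}
The function $Y$ of \eqref{eq:Y} is a polynomial of degree at most $r$, and $\phi=\Psi(Q,Y,P)$ for a unique $P\in\mathcal P$. With its last argument restricted to $\mathcal P$, the map $\Psi$ is a local biholomorphism at $(Q,Y,P)$.
\end{lemma}

\begin{proof}
Suppose that $\Psi(Q,Y_1,P_1)=0$. Averaging \eqref{eq:G} over $u\mapsto p^ju$ gives $Y_1=0$. Then $G$ is invariant, and it has no pole since $b<\ell$ and $Q$ has no string. So $P_1$ is a combination of the $u^{b+j\ell}Q$. Thus $(Y_1,P_1)\mapsto\Psi(Q,Y_1,P_1)$ is injective for $P_1\in\mathcal P$, and its image has dimension $N-M+1$.

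By \eqref{eq:PsiTQ} this image lies in the space of polynomials $f$ of degree at most $N$ such that $Q$ divides $f^-Q^++\zeta fQ^-$. That space is cut out by $M$ conditions on the values of $f$ at the $2M\leq N$ distinct points $u_j$ and $u_j/p$. These conditions are independent, so the two spaces are equal and contain $\phi$. Averaging \eqref{eq:G} identifies $Y_1$ with $Y$.

If $(\delta Q,\delta Y,\delta P)$ is in the kernel of the differential of $\Psi$, then differentiating \eqref{eq:PsiTQ} shows that $Q$ divides $\Bax\,\delta Q$. So $\delta Q=0$ by lemma \ref{lem:gaudin}, and then $\delta Y=\delta P=0$. The source and the target both have dimension $N+1$.
\end{proof}

Consequently $Q$, $Y$, $P$ and $\Bax$ extend holomorphically to inhomogeneities $\xi$ near $(1,\dots,1)$, and the bijection of lemma \ref{lem:gaudin} persists there. Call $\xi$ \emph{generic} if $Y$ has $r$ simple non-zero roots and $Y(u^\ell)$ is coprime to $Q\phi$. These are non-trivial polynomial conditions on the local coordinates $(Q,Y,P)$. So generic $\xi$ are dense, and they are also dense among the positive $\xi$.

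We record one consequence of the identity $\phi=\Psi(Q,Y,P)$ for the homogeneous chain. Let $\alpha\neq0$ be a root of $Y$. Then
\begin{equation}\label{eq:notprop}
u^{-b}P\ \text{ is not congruent to a constant multiple of }Q\text{ modulo }u^\ell-\alpha .
\end{equation}
Otherwise $u^\ell-\alpha$ would divide $\phi=(1-u)^N$.

\subsection{Adding strings}\label{sub:strings}

Let $\alpha_i$ denote the simple non-zero roots of $Y$, and put $R_i=u^\ell-\alpha_i$. For a set $I$ of $k\leq r/2$ indices, let $R=\prod_{i\in I}R_i$ and $S=Y(u^\ell)/R$. Let $U_i$ be the polynomial of degree less than $\ell$ such that
\begin{equation}\label{eq:Ui}
U_i\equiv-u^{-b}P/Y'(\alpha_i)\pmod{R_i}.
\end{equation}

\begin{proposition}\label{prop:strings}
Fix $\xi^0$ near $(1,\dots,1)$, and choose $I$ among the simple non-zero roots of $Y$ at $\xi^0$. There is a monic polynomial $f_I$ of degree $M+k\ell$, holomorphic in $(\xi,\eps)$ near $(\xi^0,0)$, that solves \eqref{eq:TQ} in the sector $(D-2k\ell,\,xq^{k\ell}(1+\eps)^{1/2})$. Its eigenvalue $t_I$ equals $t$ at $\eps=0$, and
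\begin{equation}\label{eq:fI}
f_I=R\Big(Q+\eps\sum_{i\in I}\frac{U_i}{R_i}+\eps\,\dot Q_I+\eps\,Q\cdot(\text{an invariant function})\Big)+O(\eps^2),\qquad\deg\dot Q_I<M.
\end{equation}
Moreover, at $\eps=0$,
\begin{equation}\label{eq:affine}
\partial_\eps t_I=\partial_\eps t_\emptyset+x^{-1}q^{N-M}\sum_{i\in I}c_i,\qquad
c_i\,QR_i=\Bax Z_i,\qquad Z_i=U_i+R_i(\dot Q_{\{i\}}-\dot Q_\emptyset),
\end{equation}
where the $c_i$ are polynomials. For the homogeneous chain they are pairwise distinct.
\end{proposition}

\begin{proof}
Let $(Q_1,R_1,S_1,P_1)$ be near $(Q,R,S,P)$. Here $R_1$ and $S_1$ are polynomials in $u^\ell$, the first monic of degree $k$ and the second of degree at most $r-k$, and $P_1\in\mathcal P$. Since $R_1$ is coprime to $u^bS_1$, there are unique polynomials $U$ and $V$ with
$$R_1V-u^bS_1U=P_1,\qquad\deg U<k\ell,\qquad\deg V\leq N-M-k\ell .$$
Put $f=Q_1R_1+\eps U$, $g=u^bQ_1S_1+\eps V$ and $\hat\zeta=\zeta(1+\eps)$. The expression $\eps^{-1}(\hat\zeta fg^+-f^+g)$ is holomorphic, has degree at most $N$ in $u$, and equals $\Psi(Q_1,R_1S_1,P_1)$ at $\eps=0$. The multiplication $(R_1,S_1)\mapsto R_1S_1$ is a local biholomorphism because $R$ and $S$ are coprime. By lemma \ref{lem:coordinates} and the implicit function theorem, we can solve
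\begin{equation}\label{eq:wronskian}
\hat\zeta fg^+-f^+g=\eps\,\phi
\end{equation}
holomorphically in $(\xi,\eps)$. Call the solution $f_I$. Equation \eqref{eq:wronskian} gives
$$\eps(\phi^-f^++\hat\zeta\phi f^-)=f\,(\hat\zeta^2f^-g^+-f^+g^-),$$
so $f_I$ solves Baxter's equation. At $\eps=0$ we have $f_I=QR$, and the prefactor in \eqref{eq:TQ} is $x^{-1}q^{N-M}$ for every $k$. Hence $t_I=t$ there. The congruence $u^bSU\equiv-P\pmod R$ gives $U/R=\sum_{i\in I}U_i/R_i$ at $\eps=0$, which proves \eqref{eq:fI}.

Let $\theta_I$ be the derivative at $\eps=0$ of $(\phi^-f_I^++\hat\zeta\phi f_I^-)/f_I$. By \eqref{eq:fI},
$$\theta_IQ=\sum_{i\in I}\frac{\Bax U_i}{R_i}+\Bax\dot Q_I+\zeta\phi Q^-.$$
Set $c_i=\theta_{\{i\}}-\theta_\emptyset$, so that $c_iQR_i=\Bax Z_i$. The polynomial $(\theta_I-\theta_\emptyset-\sum_{i\in I} c_i)Q$ is the image under $\Bax$ of a polynomial of degree less than $M$. It vanishes by lemma \ref{lem:gaudin}. This proves \eqref{eq:affine}, since the prefactor in \eqref{eq:TQ} does not depend on $I$.

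Suppose that $c_i=c_j$ with $i\neq j$, for the homogeneous chain. Then $\Bax(Z_iR_j-Z_jR_i)=0$, and $Z_iR_j-Z_jR_i$ has degree less than $M+2\ell\leq N-M$. By lemma \ref{lem:degree} it is $Q$ times a polynomial in $u^\ell$. Reducing modulo $R_i$ and using \eqref{eq:Ui} contradicts \eqref{eq:notprop}.
\end{proof}

Let $\xi$ be generic and let $\eps\neq0$ be small. The roots of $f_I$ are then distinct, non-zero and different from those of $\phi$. No two are in the ratio $p$, since $f(w)=f(pw)=0$ would give $\phi(w)=0$ in \eqref{eq:wronskian}. So lemma \ref{lem:onshell} applies. Taking $n=\deg f_I$ in it shows that $\psi(f_I)\neq0$, and $t_I$ is a joint eigenvalue.

\subsection{The roots of $Y$}

\begin{proposition}\label{prop:roots}
For the homogeneous chain, $Y$ has degree $r$ and its roots are simple and non-zero.
\end{proposition}

\begin{proof}
\emph{Step 1: $Y(0)\neq0$.} If $b=0$, then $Y(0)=Q(0)^{-2}$. Let $b\geq1$. Lemma \ref{lem:onshell} gives $E^a\psi(Q)=0$, so $\psi(Q)$ is orthogonal to the image of $(E^\dagger)^a$. The exact sequence \eqref{eq:exact} then shows that
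$$\psi(u^bQ)=\bb(0)^b\psi(Q)\neq0 .$$
From $\phi=\Psi(Q,Y,P)$ one finds $P(0)\neq0$ and
$$\Bax(u^{-b}P)=-Y(u^\ell)\,(\phi^-Q^+-\zeta\phi Q^-).$$
Suppose that $Y(0)=0$, and let $F_0\neq0$ be the sum of the terms of negative degree in $u^{-b}P$. Then $\Bax F_0$ is a polynomial vanishing at $0$. By lemma \ref{lem:gaudin} we can add to $F_0$ a polynomial of degree less than $M$ to obtain $F$ with $\Bax F=\theta_1Q$, where $\theta_1$ is a polynomial and $\theta_1(0)=0$. As $F$ has a pole of order $b$ with $0<b<\ell$, lemma \ref{lem:degree} gives $\theta_1\neq0$.

Now $u^b(Q+\eta F)$ is a monic polynomial over $\C[\eta]/(\eta^2)$. It satisfies the hypotheses of lemma \ref{lem:eigen} in the sector $(D-2b,xq^b)$, with eigenvalue $t+\eta x^{-1}q^{N-M}\theta_1$. As in lemma \ref{lem:gaudin}, this produces a non-trivial Jordan cell of $T(u)$ on $\X{D-2b,xq^b}$, which contradicts lemma \ref{lem:normal}.

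\emph{Step 2: $\deg Y=r$.} The substitution $u\mapsto p/u$ in \eqref{eq:TQ} shows that $Q^\vee=u^MQ(p/u)/Q(0)$ is a regular solution in the sector $(D,x^{-1})$. That sector is resonant with $b^\vee=D-b-r\ell$, and it has the same $r$. The same substitution in \eqref{eq:Y} gives
\begin{equation}\label{eq:reflect}
v^rY(1/v)=(-1)^Np^MQ(0)^{-2}\,Y^\vee(v).
\end{equation}
Step 1 for $Q^\vee$ shows that the coefficient of $v^r$ in $Y$ is non-zero.

\emph{Step 3: the roots are simple.} Suppose that $\alpha$ is a multiple root. Let $\xi$ tend to $(1,\dots,1)$ through generic positive values, and choose a root $\alpha_i$ tending to $\alpha$. Then $Y'(\alpha_i)\to0$.

By lemma \ref{lem:normal}, the matrix $T(u)$ at $\eps=0$ is conjugate to a normal one by a matrix close to the identity. The Bauer-Fike inequality then bounds the derivative of any holomorphic branch of eigenvalues by a constant times $\|\partial_\eps T(u)\|$. Hence $c_i$ stays bounded, and so does $\Bax Z_i$.

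At the homogeneous point, the kernel of $\Bax$ on polynomials of degree less than $M+\ell$ is $\C Q$, by lemma \ref{lem:degree}. At nearby points it contains $Q$. So $Z_i$ stays bounded modulo $\C Q$. By \eqref{eq:Ui} we have $Y'(\alpha_i)Z_i\equiv-u^{-b}P\pmod{R_i}$. In the limit, $u^{-b}P$ is a constant multiple of $Q$ modulo $u^\ell-\alpha$. This contradicts \eqref{eq:notprop}.
\end{proof}

\subsection{The divided powers on strings}\label{sub:action}

We now apply proposition \ref{prop:strings} at the homogeneous point, and use only roots $\alpha_i\neq1$.

\begin{proposition}\label{prop:lowering}
For $|I|\leq r/2$ there are vectors $v_I(\eps)$, holomorphic at $\eps=0$, such that $T(u)v_I(\eps)=t_I(u)v_I(\eps)$ and $v_\emptyset(0)=\psi(Q)$. Their values $v_I=v_I(0)$ satisfy
$$E^{(n)}v_I=0\quad(a\leq n<\ell),\qquad E^{(\ell)}v_I=\kappa_{|I|}\sum_{i\in I}v_{I\setminus\{i\}},$$
where the constants $\kappa_j$ are non-zero.
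\end{proposition}

\begin{proof}
Let $\xi$ be generic. By \eqref{eq:fI}, the root of $f_I$ near a root $w$ of $R_i$ is $w+\eps\delta_w+O(\eps^2)$, with
$$\frac{\delta_w}{w}=\frac{w^{-b}P(w)}{\ell\,\alpha_iY'(\alpha_i)Q(w)}+(\text{a constant along the string}).$$
By \eqref{eq:vanish}, the product of the $\bb$'s over these $\ell$ roots is $\eps\,\mathsf S_i+O(\eps^2)$. The constant only moves the string as a whole, so it does not contribute to $\mathsf S_i$. Thus $\mathsf S_i$ is independent of $I$. It follows that $\psi(f_I)$ is divisible by $\eps^{|I|}$, for generic $\xi$ and hence for all $\xi$ near the homogeneous point. Put
$$\mu_i=\prod_{w^\ell=\alpha_i}\frac{\phi(w)}{w},\qquad v_I(\eps)=\eps^{-|I|}\,\psi(f_I)\prod_{i\in I}\mu_i^{-1}.$$
At the homogeneous point $\mu_i=\pm(1-\alpha_i)^N/\alpha_i\neq0$, so $v_I(\eps)$ is holomorphic in $(\xi,\eps)$. It satisfies the eigenvalue equation by lemma \ref{lem:eigen}. For generic $\xi$ we have $v_I=\prod_{i\in I}(\mu_i^{-1}\mathsf S_i)\,\psi(Q)$.

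It suffices to prove the two identities for generic $\xi$. Apply \eqref{eq:onshell} to $f_I$, with $a\leq n\leq\ell$. The prefactor $\pi_n$ vanishes to first order in $\eps$. Consider a set $S$ of roots that contains no whole string and meets $j$ of the strings. Each of these strings has a root $u_s$ in $S$ whose neighbor $u_l=u_s/p+O(\eps)$ is not in $S$. So $\omega_S=O(\eps^j)$, while $\psi(f_I/(f_I)_S)=O(\eps^{|I|-j})$ by \eqref{eq:vanish}. Such a term contributes $O(\eps^{|I|+1})$, and it disappears in the limit.

The only other sets are the whole strings, which require $n=\ell$. For the $i$-th string, the product over $s\in S$ of $(u_s/p-u_l)/(u_s-u_l)$ tends to $1$ for each $l\notin S$. So $\omega_S\to\mu_i$. Finally $\pi_\ell=(1+\eps)^\ell-1=\ell\eps+O(\eps^2)$, and the remaining Bethe vector has leading term $\eps^{|I|-1}\prod_{j\in I\setminus\{i\}}\mathsf S_j\,\psi(Q)$. This gives the second identity.
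\end{proof}

\section{The Jordan cells}\label{sec:jordan}

\subsection{Construction of a Jordan chain}

We keep the notation of section \ref{sec:bethe}. Fix $1\leq k\leq r/2$, and put $(d,z)=(D-2k\ell,xq^{k\ell})$. This sector has the same $\zeta$ as $(D,x)$. Let $\Theta$ be either $H$, or $T(u)$ for a fixed $u$. Write $\lambda_I(\eps)$ for its eigenvalue on $v_I(\eps)$, where $|I|=k$. The number $\lambda=\lambda_I(0)$ does not depend on $I$.

\begin{proposition}\label{prop:chain}
Suppose that $\lambda_I'(0)=\gamma_0+\sum_{i\in I}\gamma_i$ for all $I$. Suppose also that there are $k$ disjoint pairs $\{i_s,j_s\}$ of indices of roots different from $1$, with $\gamma_{i_s}\neq\gamma_{j_s}$ for each $s$. Then $\Theta$ has a Jordan cell of size at least $k+1$ on $\W{d,z}$, with eigenvalue $\lambda$.
\end{proposition}

\begin{proof}
Let $I$ run over the $2^k$ sets that contain one index from each pair. Let $\operatorname{sgn}I$ be $(-1)^n$, where $n$ is the number of indices $j_s$ in $I$, and put
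$$y=\sum_I\operatorname{sgn}I\;v_I .$$
By proposition \ref{prop:lowering} we have $E^{(n)}y=0$ for $a\leq n\leq\ell$, since the terms of $E^{(\ell)}y$ cancel in pairs. Hence $E^{(n)}y=0$ for all $n\geq a$. So $y\in\mathsf F_0$, and the constant vector $y$ belongs to $\mathcal W$.

Let $\Pi$ be the spectral projector of $\Theta$ on $\mathsf X_\Ol$ for the eigenvalues that tend to $\lambda$. It is a polynomial in $\Theta$ with coefficients in $\Ol$, so $\Pi y\in\mathcal W$. The class of $\Pi y$ in $\mathcal W/\eps\mathcal W\simeq\W{d,z}$ lies in the generalized eigenspace of $\lambda$.

On the chain, $\Theta$ is diagonalizable at $\eps=0$. Therefore $(\Theta-\lambda)\Pi=\eps K$ for an endomorphism $K$ of $\mathsf X_\Ol$. Applying this to $v_I(\eps)$ gives $K(0)v_I=\lambda_I'(0)v_I$. We have
$$(\Theta-\lambda)^k\,\Pi y=\eps^kK^ky .$$
If this vector were in $\eps\mathcal W$, then $\eps^{k-1}K^ky$ would be in $\mathcal W$. Since $\pi_{k\ell}$ vanishes to order $k$, theorem \ref{thm:lattice} would give $E^{(k\ell)}K(0)^ky=0$. However, proposition \ref{prop:lowering} shows that $E^{(k\ell)}v_I=\kappa\,\psi(Q)$, with $\kappa\neq0$ independent of $I$. So
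$$E^{(k\ell)}K(0)^ky=\kappa\sum_I\operatorname{sgn}I\,\Big(\gamma_0+\sum_{i\in I}\gamma_i\Big)^k\psi(Q)=\kappa\,k!\prod_{s=1}^k(\gamma_{i_s}-\gamma_{j_s})\;\psi(Q)\neq0 .$$
Thus $(\Theta-\lambda)^k$ does not vanish on the generalized eigenspace of $\lambda$ in $\W{d,z}$.
\end{proof}

\subsection{The transfer matrix}

\begin{proof}[Proof of theorem \ref{thm:main}]
By proposition \ref{prop:roots} and the hypothesis, $Y$ has at least $2k$ simple roots different from $0$ and $1$. By proposition \ref{prop:strings}, the numbers $c_i(u)$ are pairwise distinct for all but finitely many $u$. Proposition \ref{prop:chain} then gives a cell of size at least $k+1$.

For the upper bound, suppose that $t$ is a joint eigenvalue on $\mathsf F_j/\mathsf F_{j-1}$ for some $j>k$. By corollary \ref{cor:layers} it is one on $\X{d+2n,zq^{-n}}$ for some $n>k\ell$. Lemma \ref{lem:exists} gives a solution $Q_1\neq0$ of Baxter's equation in that sector, of degree at most $M+k\ell-n<M$. Multiplying this equation by $u^n$ gives $\Bax(u^nQ_1)=0$. By lemma \ref{lem:degree}, $Q$ divides $Q_1$, which is impossible.

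So $t$ occurs in at most $k+1$ of the quotients of corollary \ref{cor:layers}. For all but finitely many $u$, no other joint eigenvalue takes the value $t(u)$. The cells for $t(u)$ then have size at most $k+1$.

Finally, $t$ has algebraic coefficients, being a joint eigenvalue of matrices with algebraic entries. The ranks of the powers of $T(u)-t(u)$ therefore take their generic values at every transcendental $u$.
\end{proof}

\subsection{The leading eigenvalues}

\begin{proof}[Proof of theorem \ref{thm:leading}]
On $\X{D,1}$ we have
$$H=\tfrac12\sum_j\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta(\sigma_j^z\sigma^z_{j+1}-1)\big),\qquad \Delta=\tfrac12(q+q^{-1})\in(-1,1).$$
Its largest eigenvalue is simple, by the Perron-Frobenius theorem. Yang and Yang \cite{YY} proved that, for $M\leq N/2$, this eigenvalue is $\sum_j(2\cos k_j-2\Delta)$ for a solution of the Bethe equations with distinct real momenta satisfying $|k_j|<\arccos\Delta$. In our variables $e^{ik_j}=(q-u_j/q)/(1-u_j)$, so the $u_j$ are distinct points of the ray $-q\,\mathbb R_{>0}$. They form a regular solution $Q$.

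The sector $(D,1)$ is resonant, with $b\equiv D/2\bmod\ell$. Hence $r=2\lfloor D/2\ell\rfloor\geq2k$. By lemmas \ref{lem:eigen} and \ref{lem:gaudin}, $\psi(Q)$ is the leading eigenvector of $H$, and the eigenvalue of $Q$ is $t_D$.

The solution $Q^\vee$ has the opposite momenta and thus the same energy. It therefore gives the same eigenvector and the same $t_D$. Lemma \ref{lem:degree} shows that $Q^\vee=Q$, and then $Q(0)^2=p^M$. Now \eqref{eq:reflect} reads $v^rY(1/v)=Y(v)$. As $r$ is even, the order of vanishing of $Y$ at $1$ is even. By proposition \ref{prop:roots}, $Y(1)\neq0$.

Theorem \ref{thm:main} thus applies on $\W{d,q^{k\ell}}$. On that module $T(u)$ is conjugate to $q^{k\ell}$ times its action on $\W{d,1}$.
\end{proof}

\subsection{The Hamiltonian}

\begin{proof}[Proof of theorem \ref{thm:H}]
Put $k=(N-d)/2\ell$. Theorem \ref{thm:upper} bounds the size of all cells by $k+1$, and the case $k=0$ is trivial. For the lower bound take $D=N$, $x=1$ and $Q=1$. Then $r=2\lfloor N/2\ell\rfloor\geq2k$, and $Y(1)\neq0$ as in the previous proof. The sign of the twist does not affect $H$.

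\emph{The slopes.} Since $\phi$ vanishes to order $N\geq2$ at $1$, equations \eqref{eq:H} and \eqref{eq:TQ} give
$$\lambda_I(\eps)=-(q-q^{-1})\,\partial_u\log(f_I^+/f_I)\big|_{u=1}.$$
So $\lambda=0$. By \eqref{eq:fI}, $\lambda_I'(0)=\sum_{i\in I}\gamma_i$, where $\gamma_i$ is $-(q-q^{-1})$ times the derivative of $(U_i^+-U_i)/R_i$ at $u=1$. Equations \eqref{eq:G} and \eqref{eq:Ui} give $U_i^+-U_i\equiv-\varrho/Y'(\alpha_i)\pmod{R_i}$, with $\varrho(u)=u^{-b}(1-u)^N$. Therefore
$$\frac{U_i^+-U_i}{R_i}=-\frac1{\ell\alpha_iY'(\alpha_i)}\sum_{w^\ell=\alpha_i}\frac{w\varrho(w)}{u-w},\qquad
\ell\alpha_iY'(\alpha_i)=-\frac N\ell\sum_{w^\ell=\alpha_i}\frac{w\varrho(w)}{1-w}.$$
Up to a non-zero factor independent of $i$, the slope $\gamma_i$ is thus
$$h_i=\sum_{w^\ell=\alpha_i}\frac{w\varrho(w)}{(1-w)^2}\Big/\sum_{w^\ell=\alpha_i}\frac{w\varrho(w)}{1-w}.$$
We claim that, for large $N$, no value is taken by more than $r/2$ of the $h_i$. Granting this, list the $h_i$ so that equal values are consecutive, and pair the $i$-th entry with the $(i+r/2)$-th. Proposition \ref{prop:chain} then ends the proof.

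\emph{Proof of the claim.} For real $s$ put $\alpha(s)=(-1)^{\ell+1}e^{\ell s}$ and $y=e^{s+i\pi/\ell}$. Among the $\ell$-th roots $w$ of $\alpha(s)$, the modulus $|1-w|$ is largest exactly at $-y$ and $-\bar y$. Let $\varrho_0=\varrho(-y)$. The number $Y(\alpha(s))$ is real, and uniformly for $s$ in a compact set,
$$\ell\,Y(\alpha(s))=2\operatorname{Re}\varrho_0+o(|\varrho_0|)\qquad(N\to\infty).$$
The phase of $\varrho_0$ is $N\arg(1+y)$ plus a constant, and $\arg(1+y)$ increases from $0$ to $\pi/\ell$ as $s$ runs over $\mathbb R$. Choose $s_0$ so that it increases by at least $4\pi/5\ell$ on $[-s_0,s_0]$.

For large $N$, the function $Y(\alpha(s))$ changes sign between consecutive points of this interval at which $\varrho_0$ is real. Select one root in each such gap. This gives at least $4N/5\ell-2$ roots. Since $N/\ell-2<r\leq N/\ell$, at most $r/4$ roots are not selected when $N$ is large.

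At a selected root $\alpha(s_i)$ we have $\operatorname{Re}\varrho_0=o(|\varrho_0|)$. Consequently
$$h_i=\frac{\operatorname{Im}\big(y/(1+y)^2\big)}{\operatorname{Im}\big(y/(1+y)\big)}+o(1)=-\frac{\sinh s_i}{\cosh s_i+\cos(\pi/\ell)}+o(1),$$
uniformly in $i$. The function of $s_i$ on the right is strictly decreasing. Selected roots with the same $h_i$ therefore lie in an interval of length $o(1)$, and there are $o(N)$ of them. Each value is thus taken at most $r/4+o(N)$ times, which proves the claim.
\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:upper} to \ref{thm:H} show that periodic loop models at roots of unity have Jordan cells whose size grows linearly with the circumference, at the rate $1/2\ell$. The two bounds come from the same source. The divisibility conditions of theorem \ref{thm:lattice} cut the cellular module into layers on which the transfer matrix is diagonalizable, and this limits the size of a cell. A change of twist splits a degenerate level of the chain at first order, and the operator describing this splitting carries a vector from one layer to the next. Pairing the roots of $Y$ produces a vector that passes through all the layers in which the level occurs.

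The lower bounds hold in every module that has one of our cellular modules as a subquotient. For instance, for even $N$, the sector without legs in which all loops have weight $\beta$ is $\W{0,-q}$. It contains $\W{2,-1}$, by the morphisms of \cite{GL}. The zero-leg sector of percolation therefore has cells of unbounded size as well.

Three questions are not settled here. Theorem \ref{thm:leading} excludes finitely many anisotropies for each $N$, and we have not shown that the isotropic point is never among them. For the Hamiltonian we have treated only the eigenvalue $0$; by proposition \ref{prop:chain}, the leading levels would follow from a separation of the corresponding slopes $\gamma_i$. Finally, all our statements concern finite lattices. They establish a lattice form of the prediction of \cite{GRSV}, but they do not prove that the cells persist in the continuum limit.

\appendix
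\section{Some properties of Bethe vectors}

We use two standard consequences of the exchange relations of the monodromy matrix \cite[chapter VII]{KBI}, written in our normalization. Let $Q=\prod_{j=1}^m(u-u_j)$ have distinct non-zero roots, and put $\psi_j=\psi(Q/(u-u_j))$. Define polynomials $\theta$ and $\rho$ by
$$\phi^-Q^++\zeta\phi Q^-=\theta Q+u\rho,\qquad\theta(0)=1+\zeta,\qquad\deg\rho<m .$$
The usual sum of wanted and unwanted terms is
\begin{equation}\label{eq:offT}
zq^{m-N}T(u)\psi(Q)=\theta(u)\psi(Q)+u\sum_j\frac{\rho(u_j)}{Q'(u_j)}\,\frac{\bb(u_j)-\bb(u)}{u-u_j}\,\psi_j .
\end{equation}
The formula for $\mathsf C(u)\psi(Q)$ simplifies at $u=0$, where $u\,\bb(u)$ vanishes. It gives
\begin{equation}\label{eq:offE}
E\psi(Q)=\kappa'\sum_j\frac1{u_j}\Big(\phi(u_j/p)\prod_{l\neq j}\frac{pu_j-u_l}{u_j-u_l}-\phi(u_j)\prod_{l\neq j}\frac{u_j/p-u_l}{u_j-u_l}\Big)\psi_j ,
\end{equation}
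where $\kappa'$ is a power of $q$ that depends only on $N$ and $m$.

\begin{proof}[Proof of lemma \ref{lem:normal}]
Let $u=qy$ with $y$ real. A diagonal conjugation as in the statement turns the off-diagonal entries of $L_j$ into $(q-q^{-1})qy\,\xi_j^{-1/2}\sigma_j^-$ and $(q-q^{-1})\xi_j^{-1/2}\sigma_j^+$. Taking the adjoint of each entry then changes $L_j$ into $q^{-1}gL_jg^{-1}$, where $g=\big(\begin{smallmatrix}0&-y\\1&0\end{smallmatrix}\big)$ does not depend on $j$. Hence $\mathsf A^\dagger=q^{-N}\mathsf D$ and $\mathsf D^\dagger=q^{-N}\mathsf A$. For $|z|=1$ the commuting matrices $q^{-N/2}T(qy)$ are thus Hermitian. Every $T(u)$ is a linear combination of them, and $H$ is given by \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:eigen}]
If $h$ is a polynomial in $u$ and in the coefficients of $Q$, then $\sum_jh(u_j)/Q'(u_j)$ is a polynomial in the coefficients of $Q$. So the last term of \eqref{eq:offT} is linear in $\rho$, with coefficients that are polynomial in $Q$. The identity therefore holds over any commutative $\C$-algebra, and the hypothesis says that $\rho=0$.
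\end{proof}

\begin{proof}[Proof of lemma \ref{lem:onshell}]
Let $q$ first be arbitrary, and put $\chi_n=\sum_{|S|=n}\omega_S\psi(Q/Q_S)$. The Bethe equations read
$$\phi(u_j/p)\prod_{l\neq j}(pu_j-u_l)=\frac\zeta p\,\phi(u_j)\prod_{l\neq j}(u_j/p-u_l).$$
Apply \eqref{eq:offE} to each term of $\chi_n$, and use these equations to eliminate $\phi(u_j/p)$. For $|S|=n+1$, the coefficient of $\psi(Q/Q_S)$ in $E\chi_n$ is then a power of $q$ times
$$\omega_S\sum_{j\in S}\Big(\zeta p^{-n-1}\prod_{s\in S\setminus\{j\}}\frac{u_j/p-u_s}{u_j-u_s}-\prod_{s\in S\setminus\{j\}}\frac{u_s/p-u_j}{u_s-u_j}\Big).$$
Each of the two products sums over $j$ to $1+p^{-1}+\dots+p^{-n}=q^{-n}[n+1]_q$. Thus $E\chi_n$ is a power of $q$ times $[n+1]_q(\zeta-p^{n+1})\chi_{n+1}$. This proves \eqref{eq:onshell}, with $\kappa$ a power of $q$, whenever $q$ is not a root of unity.

For fixed roots, the Bethe equations are $m$ linear conditions on $\phi$. They are independent, because they involve its values at $2m\leq N$ distinct points. We may therefore move $q$ away from a root of unity while adjusting $\phi$, and hence $\xi$, continuously. The formula follows by continuity.
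\end{proof}

\begin{proof}[Proof of lemma \ref{lem:exists}]
Work with $zq^{m-N}T(u)$, which is polynomial in $\zeta$, and choose $\xi$ with no two entries equal or in the ratio $p^{\pm1}$. At $\zeta=0$, each $m$-element subset $J$ of $\{1,\dots,N\}$ gives a non-degenerate solution $Q=\prod_{j\in J}(u-p\xi_j)$ of the Bethe equations. These solutions have distinct eigenvalues $\phi^-Q^+/Q$, and they persist for nearby $(\xi,\zeta)$. Their Bethe vectors are non-zero by lemma \ref{lem:onshell} with $n=m$. There are $\binom Nm$ of them, so they account for all the joint eigenvalues on an open set of parameters.

The joint eigenvalues are the branches of a finite algebraic cover of the parameter space. The existence of a non-zero solution of degree at most $m$ is a Zariski closed condition on the parameters and the eigenvalue. It holds on every branch over an open set, so it holds on every branch at generic parameters. By continuity of the joint eigenvalues it holds everywhere.
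\end{proof}

\end{document}
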